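\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\G{\mathcal{G}}
\def\A{\mathcal{A}}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\wh{\widehat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Folds, cusps and unequal spirals]{Folds, cusps and unequal spirals as singularities of a flow of regular planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which double logarithmic spirals are finite time singularities of the flow $z_t=-z_{xxx}+\frac32\bar z_xz_{xx}^2$. Dunst and Kokocki constructed solutions for two distinct arms of equal pitch. We allow two arbitrary pitches and prove that the spiral is attained, at the rate $t^{1/3}$, if and only if its arms do not coincide. The solution is unique without any growth condition on its derivatives. The negative part follows from a local theorem: no smooth solution converges to a unit speed curve that retraces itself. The positive part extends to curves with spiral or straight ends that are piecewise analytic, cusps included, or are locally Lipschitz graphs of slope below $\sinh(\sqrt3\pi/2)$. This constant is optimal.
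\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the geometric flow
\begin{equation}\label{flow}
z_t=-z_{xxx}+\tfrac32\bar z_xz_{xx}^2,\qquad |z_x|^2=1,
\end{equation}
which Goldstein and Petrich \cite{GP} obtained as a local model for the boundary of a vortex patch. In terms of the curvature $k$, defined by $z_{xx}=ikz_x$, the first equation reads
\begin{equation}\label{flow2}
z_t=-(\tfrac12k^2+ik_x)z_x,
\end{equation}
and $k$ solves the focusing modified Korteweg--de Vries (mKdV) equation. By a \emph{curve} we always mean a Lipschitz map from an interval to $\C$ with unit speed almost everywhere. We ask which singular curves are limits of smooth solutions as $t\to0^+$. The basic example is the double spiral
\begin{equation}\label{spiral}
z_0(x):=x(1+\mu_\pm^2)^{-1/2}e^{i(\theta_\pm-\mu_\pm\ln|x|)},\qquad \pm x>0,
\end{equation}
where $\mu_\pm\in\R$ and $\theta_\pm\in[0,2\pi)$. We say that a curve has a \emph{fold} at $x_0$ if $z_0(x_0+s)=z_0(x_0-s)$ for all small $s$. The spiral \eqref{spiral} has a fold exactly when $\mu_+=\mu_-$ and $|\theta_+-\theta_-|=\pi$.

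Earlier work concerns equal pitches $\mu_+=\mu_-=\mu$, for which one can look for self-similar solutions. Perelman and Vega \cite{PV} found them when $|\theta_+-\theta_-|+|\mu|$ is small, and de la Hoz \cite{Hoz} studied large corners numerically. Dunst and Kokocki \cite[Theorem 1.1]{DK} used Painlev\'e II transcendents to obtain a solution with $|z-z_0|\lesssim t^{1/3}$ for every $\mu$, provided $|\theta_+-\theta_-|\ne\pi$. Perturbations of small self-similar solutions of mKdV were studied in \cite{CCV,CC1,CC2}. These results do not decide whether the folded spiral can be reached by a solution of another kind, and they do not cover unequal pitches. Our first theorem settles both questions.

We say that a smooth solution on $(0,T)\times\R$ \emph{emanates from} $z_0$ if
\[
\delta(t):=\sup\{|z(s,x)-z_0(x)|:\ 0<s\le t,\ x\in\R\}
\]
is finite for $t<T$ and tends to zero as $t\to0$. No bound on the derivatives of $z$ is required.

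\begin{theorem}\label{th1}
For the double spiral \eqref{spiral} the following are equivalent:
\begin{enumerate}
\item[(a)] $\mu_+\neq\mu_-$ or $|\theta_+-\theta_-|\neq\pi$;
\item[(b)] there is a smooth solution of \eqref{flow} such that
\[
|z(t,x)-z_0(x)|\lesssim t^{1/3},\qquad x\in\R,\ t>0;
\]
\item[(c)] some smooth solution on a rectangle $(0,T)\times(-\ell,\ell)$ converges pointwise to $z_0$ as $t\to0$.
\end{enumerate}
The solution in {\rm(b)} is the only one emanating from $z_0$. If $\mu_+\ne\mu_-$, then its curvature is unbounded in $x$ for every $t>0$, and
\begin{equation}\label{dss}
z(\rho^3t,\rho x)=\rho^{1-i\mu_+}z(t,x),\qquad \rho:=e^{2\pi/|\mu_+-\mu_-|}.
\end{equation}
\end{theorem}

Thus the restriction in \cite{DK} is necessary, and the solutions found there are unique. If $z(t,x)$ solves \eqref{flow}, so does $z(-t,-x)$. Hence this theorem, like those below, also describes the formation of singularities in forward time.

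The obstruction in Theorem \ref{th1} is not specific to spirals. Following Hambly and Lyons \cite{HL}, call an arc $z_0|_{[x_1,x_2]}$, $x_1<x_2$, \emph{tree-like} if there is a continuous $h\ge0$ with $h(x_1)=h(x_2)=0$ and
\begin{equation}\label{tree}
|z_0(y)-z_0(x)|\le h(x)+h(y)-2\min_{[x,y]}h,\qquad x_1\le x\le y\le x_2 .
\end{equation}
A fold is the simplest example, with $h(x)=\ell-|x-x_0|$.

\begin{theorem}\label{th2}
Let $U$ be an open interval. If a smooth solution of \eqref{flow} on $(0,T)\times U$ converges pointwise to a curve $z_0$ as $t\to0$, then $z_0$ has no tree-like arc.
\end{theorem}

We also prove a converse for a large class of curves. We say that $z_0:\R\to\C$ has \emph{spiral ends} if $z_0'(x)=e^{i(\gamma_\pm-\mu_\pm\ln|x|)}$ for $\pm x>R$, with some $R>0$ and $\gamma_\pm,\mu_\pm\in\R$. This includes straight ends. Put
\[
p_*:=\sinh(\sqrt3\,\pi/2)=7.56\ldots
\]

\begin{theorem}\label{th3}
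Let $z_0$ have spiral ends. Suppose that near each $x_0\in\R$ it is, up to a rigid motion and a shift of the parameter, one of the following:
\begin{enumerate}
\item[(I)] a graph with Lipschitz constant smaller than $p_*$;
\item[(II)] a double spiral \eqref{spiral} centred at $x_0$;
\item[(III)] a pair of arcs issuing from $z_0(x_0)$, each having a nonconstant real analytic parametrization by a closed interval.
\end{enumerate}
Then a smooth solution emanates from $z_0$ if and only if $z_0$ has no fold. It is unique and exists for all $t>0$. If every point is of type {\rm(II)} or {\rm(III)}, then $\delta(t)\lesssim t^{1/3}|\ln t|^{2/3}$ for small $t$. The logarithm can be omitted if there are no cusps, that is, if the arcs in {\rm(III)} always start in different directions.
\end{theorem}

So a turn by the angle $\pi$ can occur, as long as the two arcs do not coincide. The unrestricted converse of Theorem \ref{th2} is false for emanating solutions, and $p_*$ is the exact threshold for graphs.

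\begin{theorem}\label{th4}
For every $p>p_*$ there is a graph with Lipschitz constant at most $p$, horizontal outside a bounded set, from which no smooth solution emanates.
\end{theorem}

We leave open the case $p=p_*$, and also whether every curve without tree-like arcs is a limit in the weaker, local sense of Theorem \ref{th2}.

The proofs use the Lax pair of mKdV in the gauge of \cite{ZT}, and the curve is recovered by Sym's formula \cite{Sym}. Its spatial part is the hyperbolic development studied in \cite{HL,BG}. For existence we combine nonanalytic contour deformation \cite{MM} with Zhou's vanishing argument \cite{Zhou}. The main new ingredient is Proposition \ref{transport}, which controls the time evolution of the Lax eigenfunctions with no information on the curvature. It rests on the cancellation of the tangential velocity in line integrals. The same cancellation underlies the weak binormal flow of Jerrard and Smets \cite{JS}.

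\smallskip
\noindent{\bf Outline.} Section 2 introduces the linear system and its transmission coefficient, which is bounded from below in Section 3. In Section 4 we construct the solutions, and in Section 5 we derive estimates valid for arbitrary smooth solutions. The theorems are proved in Section 6.

\smallskip
\noindent{\bf Notation.} The relation $A\lesssim B$ means $A\le CB$ with a constant $C>0$. Vectors carry the Euclidean norm and matrices the operator norm. We write $\sigma_1,\sigma_3$ for the Pauli matrices, $\HH:=\{\re\la>0\}$, and
\[
\vartheta:=\la x-4\la^3t,\qquad v=v(\la):=4(\re\la)^2-12(\im\la)^2,
\]
so that $\re\vartheta=(x-vt)\re\la$.

\section{The linear system and its Jost solutions}
For $\zeta\in\C$ let $\wh\zeta:=\left(\begin{smallmatrix}0&\zeta\\ \bar\zeta&0\end{smallmatrix}\right)$. Given a curve $z$, put $S:=\wh{z_x}$, $J:=i\sigma_3$ and $N:=JS=\wh{iz_x}$. These three matrices anticommute, $S^2=N^2=-J^2=I$, and $S_x=kN$ where $z$ is smooth. By \eqref{flow2}, for a smooth solution of \eqref{flow} the equations
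\begin{equation}\label{lax}
\psi_x=\la S\psi,\qquad \psi_t=V\psi,\qquad V:=\la\wh{z_t}+2\la^2kJ-4\la^3S,
\end{equation}
are compatible for every $\la\in\C$.

The first equation makes sense for any curve. We denote its transfer matrix from $x$ to $y$ by $\Phi(y,x;\la)$, or by $\Phi_t$ for the curve $z(t,\cdot)$. With $\langle B\rangle:=\psi^*B\psi/|\psi|^2$ we have
\begin{equation}\label{growth}
\partial_x\ln|\psi|=\re\la\,\langle S\rangle,\qquad \|\Phi(y,x;\la)\|\le e^{|y-x||\re\la|}.
\end{equation}
On a smooth curve $\partial_x^2|\psi|^2=(4(\re\la)^2+2k\re\la\langle N\rangle)|\psi|^2$. Therefore, if $\la\in\HH$ and $\psi\neq0$, then
\begin{equation}\label{peak}
|k|\ge2\re\la\quad\text{at every maximum point of }|\psi|.
\end{equation}
If curves converge pointwise to a curve, their tangents converge weakly, and hence in $L^2_{\rm loc}$ because all have modulus one. Their transfer matrices then converge locally uniformly in $(x,y,\la)$.

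Let $\G$ be the group of entire functions $F:\C\to SL_2(\C)$ with $F(0)=I$ and $F(\la)F(-\bar\la)^*=I$. All propagators of \eqref{lax} belong to $\G$. Each $F\in\G$ is unitary on $i\R$ and satisfies $\|F(-\bar\la)\|=\|F(\la)^{-1}\|=\|F(\la)\|$. The matrix $F'(0)$ is Hermitian and traceless, so
\begin{equation}\label{slope}
\ln\|F(s)\|=s\|F'(0)\|+O(s^2),\qquad s\to0^+ .
\end{equation}
By the Phragm\'en--Lindel\"of principle, $I$ is the only element of $\G$ of exponential type zero.

Now let $z_0$ have spiral ends, and put $\nu_\pm:=(1-i\mu_\pm)/2$. The \emph{Jost solutions} $\psi_\pm$ are the solutions of $\psi_x=\la\wh{z_0'}\psi$ given for $\pm x>R$ by
\[
\psi_\pm(x,\la)=\sqrt{\la/\pi}\begin{pmatrix}e^{i\gamma_\pm/2}|x|^{\nu_\pm}K_{\nu_\pm}(\la|x|)\\ \mp e^{-i\gamma_\pm/2}|x|^{\bar\nu_\pm}K_{\bar\nu_\pm}(\la|x|)\end{pmatrix},\qquad\la\in\overline\HH\setminus\{0\}.
\]
Here $K_\nu$ is the modified Bessel function, and the equation follows from $(w^\nu K_\nu(w))'=-w^\nu K_{1-\nu}(w)$. Since $K_\nu(w)\sim\sqrt{\pi/2w}\,e^{-w}$, we have $|\psi_\pm|e^{\pm x\re\la}\to1$ as $x\to\pm\infty$. Together with \eqref{growth} this gives
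\begin{equation}\label{jost}
|\psi_\pm(x,\la)|\le e^{\mp x\re\la},\qquad x\in\R .
\end{equation}
We put $\phi_\pm(\la):=\psi_\pm(0,\la)$ and define the \emph{transmission coefficient}
\[
a(\la):=\det(\psi_+,\psi_-)=\det(\phi_+,\phi_-).
\]
It is holomorphic in $\HH$ and $|a|\le1$. From $w^\nu K_\nu(w)\to2^{\nu-1}\Gamma(\nu)$ as $w\to0$ and $|\Gamma(\nu_\pm)|^2=\pi/c_\pm$, where $c_\pm:=\cosh(\pi\mu_\pm/2)$, we obtain
\begin{equation}\label{phi}
\phi_\pm=\frac{E_\pm}{\sqrt{2c_\pm}}\begin{pmatrix}q_\pm\\ \mp q_\pm^{-1}\end{pmatrix},\qquad q_\pm:=e^{i\beta_\pm}(\la/2)^{i\mu_\pm/2},\qquad\beta_\pm:=\frac{\gamma_\pm}2+\arg\Gamma(\nu_\pm).
\end{equation}
The matrix $E_\pm\in\G$ is the transfer matrix from $0$ to $\pm R$ along the exact spiral, followed by the one from $\pm R$ to $0$ along $z_0$. Thus $\|E_\pm\|\le e^{2R|\re\la|}$. For the double spiral \eqref{spiral} we have $E_\pm=I$, $\gamma_\pm=\theta_\pm-\arctan\mu_\pm$ and
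\begin{equation}\label{aspiral}
a(\la)=(c_+c_-)^{-1/2}\cos\Big(\beta_+-\beta_-+\frac{\mu_+-\mu_-}2\ln\frac\la2\Big).
\end{equation}

Returning to a general curve with spiral ends, Cramer's rule gives, for $\Psi_1,\Psi_2\in SL_2(\C)$,
\begin{equation}\label{cramer}
|a|\,\|\Psi_1\Psi_2^{-1}\|\le|\Psi_1\phi_+||\Psi_2\phi_-|+|\Psi_1\phi_-||\Psi_2\phi_+| .
\end{equation}
We use this inequality through the next proposition, in which $\omega(\Lambda):=-\ln|a(\Lambda e^{i\pi/6})|$.

\begin{proposition}\label{entire}
Let $F\in\G$ satisfy $|a|\|F\|\le2e^{\varphi(|\la|)}$ in $\HH$, where $\varphi\ge0$ is nondecreasing. Then, with an absolute constant,
\[
\max_{|\la|\le\Lambda}\ln\|F(\la)\|+\Lambda\|F'(0)\|\lesssim1+\varphi(2\Lambda)+\omega(\Lambda),\qquad\Lambda>0 .
\]
\end{proposition}
\begin{proof}
By scaling we take $\Lambda=1$. The function $-\ln|a|$ is nonnegative and superharmonic. Map $\HH$ onto the unit disc, sending $e^{i\pi/6}$ to $0$. The area mean value inequality then shows that the integral of $-\ln|a|$ over $\HH\cap\{|\la|<2\}$ is at most $C\omega(1)$. Since $\ln\|F\|$ is subharmonic and symmetric about $i\R$, averaging over discs of radius one bounds the first term. As $\ln\|F\|=0$ on $i\R$, comparison with harmonic measure in the half-disc gives $\ln\|F(s)\|\lesssim s\max_{|\la|\le1}\ln\|F\|$ for $0<s<1$. Now apply \eqref{slope}.
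\end{proof}

\section{Spectral data of the singular curve}
The velocity $v$ vanishes on the rays $\arg\la=\pm\pi/6$. We need information on $a$ only near these rays, namely that for some $\ve_0\in(0,\pi/12)$
\begin{equation}\label{H}
\ln|a(\la)|=o(|\la|)\quad\text{as }\la\to\infty\text{ in }\Sigma:=\big\{\big||\arg\la|-\pi/6\big|\le\ve_0\big\}.
\end{equation}
For a double spiral without a fold, \eqref{aspiral} gives $|a|\gtrsim1$ on all of $\Sigma$. Indeed, $a$ is a nonzero constant if $\mu_+=\mu_-$, and otherwise we use $|\cos w|\ge|\sinh\im w|$.

\begin{proposition}\label{lower}
If $z_0$ is as in Theorem \ref{th3} and has no fold, then \eqref{H} holds. If every point is of type {\rm(II)} or {\rm(III)}, then $\omega(\Lambda)=O(\ln\Lambda)$ as $\Lambda\to\infty$. If in addition there are no cusps, then $\omega(\Lambda)=O(1)$.
\end{proposition}
\begin{proof}
Throughout, $\la\to\infty$ in $\Sigma$.

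\smallskip\noindent{\bf Step 1.} We localize the problem, using a form of the avalanche principle \cite{GS}. For $x<y$ put
\begin{gather*}
\A(x,y):=e^{-(y-x)\re\la}\|\Phi(y,x)\|,\qquad\A(-\infty,\infty):=|a|,\\
\A(x,\infty):=e^{x\re\la}|\psi_+(x)|,\qquad\A(-\infty,y):=e^{-y\re\la}|\psi_-(y)|.
\end{gather*}
All these numbers lie in $[|a|,1]$. We claim that for $-\infty\le x_1<x_2<x_3<x_4\le\infty$
\begin{equation}\label{glue}
\A(x_1,x_4)\ge\A(x_1,x_3)\A(x_2,x_4)-3e^{-2(x_3-x_2)\re\la}.
\end{equation}
Let $F_j:=\Phi(x_{j+1},x_j)$. If $x_1=-\infty$, take instead for $F_1$ the column $\psi_-(x_2)$, and if $x_4=\infty$, take for $F_3$ the row $\det(\psi_+(x_3),\cdot)$. With $s:=\|F_2\|$ there are unit vectors $e,f$ such that $\|F_2-sef^*\|=1/s$. Hence
\begin{align*}
\|F_3F_2\|\|F_2F_1\|&\le s^2|F_3e||F_1^*f|+2\|F_3\|\|F_1\|\\
&\le s\|F_3F_2F_1\|+3\|F_3\|\|F_1\|.
\end{align*}
In view of \eqref{growth} and \eqref{jost}, this implies \eqref{glue}.

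The Bessel asymptotics give $\A(R,\infty)\to1$ and $\A(-\infty,-R)\to1$. By \eqref{glue} and compactness, it suffices to bound $\A$ from below on a small interval around each $x_0$. For type (II), the formula \eqref{aspiral} for the corresponding spiral gives $\A\gtrsim1$. For the other types we use the orthonormal basis $(1,1)/\sqrt2$, $(i,-i)/\sqrt2$, in which
\begin{equation}\label{real}
\wh{e^{i\theta}}=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}.
\end{equation}

\smallskip\noindent{\bf Step 2.} For type (I) we show that $\ln\A=o(|\la|)$. We may assume that $z_0'=e^{i\theta(x)}$ with $|\theta|\le\Theta<\arctan p_*$ and $\Theta>0$. By conjugation we may also assume $\im\la>0$. The ratio $m:=\psi_2/\psi_1$ satisfies
\[
m'=\la f_\theta(m),\qquad f_\theta(m):=(1-m^2)\sin\theta-2m\cos\theta .
\]
For constant $\theta$ this flow multiplies $(m-\tan\frac\theta2)/(1+m\tan\frac\theta2)$ by $e^{-2\la x}$. So $\tan\frac\theta2$ is attracting and $-\cot\frac\theta2$ is repelling. Over the length $\pi/(2\im\la)$ the transfer matrix is a multiple of $\tau I+S$, and it sends $-m$ to
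\begin{equation}\label{half}
g_\theta(m):=\frac{\sin\theta+(\cos\theta-\tau)m}{\cos\theta+\tau-m\sin\theta},\qquad\text{where }\tau:=\tanh\Big(\frac\pi2\cot\arg\la\Big).
\end{equation}
The fixed points of $g_\theta$ solve $(1+m^2)\sin\theta=2\tau m$. If $\ve_0$ is small, then $\tan\Theta<p_*$ implies $\sin\Theta<\tau$ on $\Sigma$. Thus $g_\Theta$ has a fixed point $m_0\in(\tan\frac\Theta2,1)$.

We build a trapping region from the two extreme flows, as is done for planar switched systems \cite{Bos}. The orbit of $\la f_\Theta$ from $-m_0$ to $m_0$ runs through the upper half-plane. Its negative is an orbit of $\la f_{-\Theta}$. Together they form a clockwise Jordan curve, which is $C^1$ because $f_{\pm\Theta}(m_0)<0$. It bounds a compact region $D$ with $D\cap\R=[-m_0,m_0]$. If $\im m>0$, then $s:=2m/(1-m^2)$ has $\im s>0$, and so
\[
\im\frac{f_\theta(m)}{f_\Theta(m)}=\frac{\cos\theta}{\cos\Theta}\im\frac{\tan\theta-s}{\tan\Theta-s}\le0,\qquad|\theta|\le\Theta .
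\]
By this inequality and symmetry, none of the fields $\la f_\theta$ points out of $D$. Hence the solution with $m=0$ at the left end of our interval stays in $D$.

Take any sequence $\la\to\infty$ along which $\arg\la$, and therefore $D$, converges. Let $x$ be an interior Lebesgue point of $z_0'$. The functions $y\mapsto m(x+y/|\la|)$ are bounded and equicontinuous. Each of their limits is a complete orbit for the constant angle $\theta(x)$, and it lies in a compact set that omits the repelling point. It is therefore the attracting point. Thus $\langle S\rangle\to1$ almost everywhere, and \eqref{growth} with dominated convergence gives $\ln\A=o(|\la|)$.

\smallskip\noindent{\bf Step 3.} For type (III), let $\theta^\pm(s)$ and $k^\pm(s)$ be the tangent angle and curvature of $s\mapsto z_0(x_0\pm s)$, $0\le s\le\ell$. Along an analytic arc with parameter $u$, the arclength is $u^n$ times a positive analytic function, and the angle is analytic in $u$. So for small $\ell$ the angles $\theta^\pm$ are convergent series in a positive fractional power of $s$. In particular $k^\pm\in L^1$.

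On each arc write $\psi=\beta\,\mathcal R(\theta/2)(w,1)^T$, where $\mathcal R$ is the rotation matrix. Then
\[
w'=2\la w+\tfrac12k(1+w^2),\qquad\beta'=-(\la+\tfrac12kw)\beta .
\]
Take $w(\ell)=0$ and $\beta(\ell)=1$. Duhamel's formula gives $w=o(1)$ uniformly, and then $\beta(0)=e^{\la\ell}(1+o(1))$. The Wronskian of the two solutions so obtained has modulus at most $\|\Phi(x_0+\ell,x_0-\ell)\|$. Evaluating it at $x_0$ gives $\A\gtrsim1$ if the arcs start in different directions.

At a cusp it gives $\A\gtrsim|w^+(0)-w^-(0)|$. Subtracting the two Riccati equations, we find
\[
w^+(0)-w^-(0)=-\frac12\int_0^\ell e^{-2\la s}(k^+-k^-)(s)\,(1+o(1))\,ds,
\]
with $o(1)$ uniform in $s$. As there is no fold, $k^+-k^-\sim cs^{\sigma-1}$ as $s\to0$, with $c\ne0$ and $\sigma>0$. Hence $\A\gtrsim|\la|^{-\sigma}$. All three assertions now follow from Step 1.
\end{proof}

\section{Construction of the solution}

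\begin{proposition}\label{exist}
Let $z_0$ have spiral ends and satisfy \eqref{H}. Then there is a smooth solution $z$ of \eqref{flow} on $(0,\infty)\times\R$ such that
\begin{equation}\label{rate}
|z(t,x)-z_0(x)|\lesssim\Lambda^{-1}\big(1+t\Lambda^3+\omega(\Lambda)\big),\qquad\Lambda>0 .
\end{equation}
In particular, $z$ emanates from $z_0$. Moreover, \eqref{lax} has a solution $\Psi(t,x,\cdot)\in\G$ with
\begin{equation}\label{bound}
|\Psi\phi_\pm|\le e^{\mp\re\vartheta},\qquad\la\in\HH .
\end{equation}
\end{proposition}
\begin{proof}
{\bf Step 1.} We encode the data in a matrix $P(\la)$. Put
\[
\xi_+:=\frac{E_+}{\sqrt{2c_+}}\begin{pmatrix}e^{\pm\pi\mu_+/2}q_+\\ e^{\mp\pi\mu_+/2}q_+^{-1}\end{pmatrix}\ \text{ for }\pm\im\la>0,\qquad
\xi_-:=\sqrt{\frac{c_-}2}\,E_-\begin{pmatrix}q_-\\-q_-^{-1}\end{pmatrix}.
\]
By \eqref{phi}, $\det(\phi_+,\xi_+)=\det(\xi_-,\phi_-)=1$. On $i\R\setminus\{0\}$ we have $|\phi_\pm|=1$ and $(\phi_+,\xi_+)\in SU(2)$. Furthermore,
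\[
\phi_+=a\xi_-+b_1\phi_-,\qquad\phi_-=a\xi_++b_2\phi_+,
\]
where $b_1:=\det(\xi_-,\phi_+)$ and $b_2:=\det(\phi_-,\xi_+)$ are $O(e^{2R\re\la})$.

Choose $r$ so that $a\neq0$ on $\Sigma\cap\{|\la|\ge r\}$. Let $B$ be the Blaschke product in $\HH$ formed from the zeros of $a$ with $|\la|\ge r$ and $|\arg\la|<\pi/6$. It is analytic and unimodular on $i\R$, and $|a|\le|B|\le1$ in $\HH$. Let $\eta_1,\eta_2$ be smooth functions of $\alpha:=|\arg\la|-\pi/6$ such that $\eta_1=1$ for $\alpha\le-\ve_0$, $\eta_1=0$ for $\alpha\ge-\ve_0/2$, and $\eta_2(\alpha)=\eta_1(-\alpha)$. For $\la\in\overline\HH$ with $|\la|\ge r$ set
\[
P:=\Big(\frac{\phi_+-\eta_1b_1\phi_-}{B},\ \frac{B(\phi_--\eta_2b_2\phi_+)}{a}\Big).
\]
This equals $(a\xi_-/B,B\phi_-/a)$ where $\eta_1=1$ and $(\phi_+/B,B\xi_+)$ where $\eta_2=1$. So $P$ is smooth, has determinant one, and is unitary on $i\R$.

Since $SU(2)$ is connected and $SL_2(\C)$ is simply connected, $P$ extends to a Lipschitz map from the half-disc to $SL_2(\C)$ that is unitary on the diameter. The rule $P(\la)P(-\bar\la)^*=I$ then extends it to a locally Lipschitz map on $\C$.

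\smallskip\noindent{\bf Step 2.} Put $Q:=Pe^{\vartheta\sigma_3}$ and $A:=Q^{-1}\bar\partial Q$. Then $Q(\la)Q(-\bar\la)^*=I$ and $A(-\bar\la)=A(\la)^*$. For $\la\in\HH$ with $|\la|>r$,
\[
A=-\begin{pmatrix}0&B^2a^{-1}b_2e^{-2\vartheta}\,\bar\partial\eta_2\\ aB^{-2}b_1e^{2\vartheta}\,\bar\partial\eta_1&0\end{pmatrix}.
\]
We have $v\gtrsim|\la|^2$ on the support of $\eta_1$ and $-v\gtrsim|\la|^2$ on that of $\eta_2$. By \eqref{H}, $A$ and all its $(t,x)$-derivatives are thus bounded and rapidly decreasing in $\la$, locally uniformly in $t>0$ and $x$. Therefore
\[
(\mathcal KM)(\la):=\frac1\pi\int_\C\frac{M(w)A(w)}{\la-w}\,d^2w
\]
is a compact operator on bounded continuous matrix functions, and it depends smoothly on $(t,x)$. Its range consists of functions vanishing at infinity.

If $M-\mathcal KM$ is constant, then $\bar\partial M=MA$. In that case $\Psi:=MQ^{-1}$ is entire, and so are $\det M$ and
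\[
M(\la)M(-\bar\la)^*=\Psi(\la)\Psi(-\bar\la)^*.
\]
If $M=\mathcal KM$, the last function vanishes by Liouville's theorem. On $i\R$ it equals $\Psi\Psi^*$, so $\Psi=0$. By the Fredholm alternative, $M=I+\mathcal KM$ has a unique solution, which is smooth in $(t,x)$. Liouville's theorem gives $\det\Psi=1$ and $\Psi(\la)\Psi(-\bar\la)^*=I$. We multiply $M$ and $\Psi$ on the left by the unitary matrix $\Psi(t,x,0)^{-1}$, so that $\Psi\in\G$.

Let $M_1,M_2$ be the columns of $M$. For $|\la|\ge r$ in $\overline\HH$,
\[
e^{\vartheta}\Psi\phi_+=BM_1+\eta_1\frac aBb_1e^{2\vartheta}M_2,\qquad
e^{-\vartheta}\Psi\phi_-=\frac aBM_2+\eta_2Bb_2e^{-2\vartheta}M_1 .
\]
The left sides are therefore bounded holomorphic functions in $\HH$. They have norm one on $i\R\setminus\{0\}$, so the maximum principle gives \eqref{bound}.

\smallskip\noindent{\bf Step 3.} We recover the curve. By \eqref{cramer}, \eqref{H} and Proposition \ref{entire}, the quotient of two elements of $\G$ satisfying \eqref{bound} has exponential type zero. So \eqref{bound} determines $\Psi$. Since $\sigma_1\overline{\phi_\pm(\bar\la)}=\mp\phi_\pm(\la)$, it follows that
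\begin{equation}\label{reality}
\sigma_1\overline{\Psi(\bar\la)}\sigma_1=\Psi(\la).
\end{equation}
The Hermitian traceless matrix $\partial_\la\Psi(t,x,0)$ is thus off-diagonal. We write it as $\wh z(t,x)-\wh{z_0}(0)$, which defines a smooth function $z$.

From $\Psi=Me^{-\vartheta\sigma_3}P^{-1}$ we get
\[
\Psi_x\Psi^{-1}=-\la M\sigma_3M^{-1}+O(1),\qquad V:=\Psi_t\Psi^{-1}=4\la^3M\sigma_3M^{-1}+O(1).
\]
Both functions are entire and vanish at $\la=0$. Hence $\Psi_x\Psi^{-1}=\la S$ with $S=\wh{z_x}$ and $S^2=I$, which means $|z_x|=1$. Likewise $V=\la\wh{z_t}+\la^2V_2-4\la^3S$. The matrix $V_2$ is traceless and skew-Hermitian, and by \eqref{reality} it equals $fJ$ with $f$ real.

Write $z_t=(\alpha+i\beta)z_x$. The coefficients of $\la^3$ and $\la^2$ in the compatibility condition $\la S_t-V_x+\la[S,V]=0$ give $f=2k$ and $\beta=-k_x$. Finally, $V^2=16\la^6I+O(\la^3)$, while the coefficient of $\la^4$ in $V^2$ is $-(8\alpha+f^2)I$. So $\alpha=-k^2/2$, and $z$ solves \eqref{flow2}.

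Let $F:=\Psi(t,x,\cdot)\Phi(x,0;\cdot)^{-1}$, with $\Phi$ the transfer matrix of $z_0$. By \eqref{jost}, \eqref{cramer} and \eqref{bound}, $|a|\|F\|\le2e^{4t|\la|^3}$. Since $\|F'(0)\|=|z(t,x)-z_0(x)|$, Proposition \ref{entire} gives \eqref{rate}.
\end{proof}

\section{Transport estimates for arbitrary smooth solutions}
Fix an even function $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$, and put $\chi_L:=L^{-1}\chi(\cdot/L)$. The next proposition says that $\ln|\psi|$ travels on average with velocity $v$ wherever the curve is uniformly close to a line.

\begin{proposition}\label{transport}
Let $z$ be a smooth solution of \eqref{flow} on $[t_1,t_2]\times[x_0-3L,x_0+3L]$. Suppose that $|z(t,x)-c_1-c_2x|\le\ve L$ there, for constants with $|c_2|=1$ and $\ve\le1/2$. Let $\psi\ne0$ solve \eqref{lax} with $|\la|L\ge1$, and let $w\in\R$ satisfy $|w|(t_2-t_1)\le L$. Then
\[
H(t):=\int\chi_L\big(x-x_0-w(t-t_1)\big)\ln|\psi(t,x)|\,dx
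\]
satisfies, with an absolute constant,
\[
|H(t_2)-H(t_1)|\lesssim|\la|\Big(\ve L+(t_2-t_1)\big(\sqrt\ve\,|\la|^2+|v-w|\big)\Big).
\]
\end{proposition}
\begin{proof}
By translations and a rotation, we may take $x_0=t_1=c_1=0$ and $c_2=1$. Write $z=X+iY$ and $h:=\ln|\psi|$. All integrals are over $[-3L,3L]$. Since $\int|z_x-1|^2=2\int(1-X_x)\le4\ve L$, we have
\begin{equation}\label{excess}
L^{-1}\int|z_x-1|\,dx\lesssim\sqrt\ve .
\end{equation}
We replace $H$ by the line integral
\[
\tilde H(t):=\int\varphi\,h\,X_x\,dx,\qquad\varphi:=\chi_L(X-wt).
\]
The function $\varphi$ vanishes near $x=\pm3L$. If $\Xi$ is a primitive of $\chi_L$, then
\[
|\tilde H-H|=\Big|\int\big(\Xi(X-wt)-\Xi(x-wt)\big)h_x\,dx\Big|\lesssim\ve L|\la| .
\]
It remains to bound $\tilde H'$.

Integration by parts gives $\tilde H'=\int\varphi\,(h_tX_x-h_xX_t+wh_x)\,dx$. By \eqref{lax},
\[
h_t=\re\la\,\langle\wh{z_t}\rangle-2k\im(\la^2)\langle\sigma_3\rangle-vh_x .
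\]
By \eqref{flow2}, $X_xz_t-X_tz_x=-ik_x$, so the tangential velocity $-k^2/2$ drops out. We also have $kX_x=Y_{xx}$ and $kY_x=-X_{xx}$. Therefore
\begin{equation}\label{flux}
\tilde H'=\int\varphi\Big(-\re\la\,\langle\,\wh i\,\rangle k_x-2\im(\la^2)\langle\sigma_3\rangle Y_{xx}+(w-vX_x)h_x\Big)dx .
\end{equation}

Let $f$ be a smooth function of $X$ and of the point $[\psi]\in\C P^1$. Then $\partial_xf=X_xD_1f+Y_xD_2f$, where $D_1-\partial_X$ and $D_2$ are the real vector fields on $\C P^1$ induced by $\la\wh1$ and $\la\wh i$. For $f=\varphi\langle\,\wh i\,\rangle$, two integrations by parts give
\begin{align*}
-\int fk_x\,dx&=\int(Y_{xx}D_1f-X_{xx}D_2f)\,dx\\
&=\int\big((X_x-1)\partial_xD_2f-Y_x\partial_xD_1f\big)dx .
\end{align*}
As $|\la|L\ge1$, we have $|D_iD_jf|\lesssim|\la|^2/L$. By \eqref{excess}, the first term of \eqref{flux} is thus $O(\sqrt\ve|\la|^3)$. One integration by parts gives the same bound for the second term. The third is $O(\sqrt\ve|\la|^3+|v-w||\la|)$, because $|h_x|\le|\la|$ and $|v|\le12|\la|^2$.
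\end{proof}

We first apply this estimate far out on the ends of the curve.

\begin{proposition}\label{apriori}
Suppose that a smooth solution $z$ emanates from a curve $z_0$ with spiral ends. Then \eqref{lax} has a solution $\Psi(t,x,\cdot)\in\G$ such that
\begin{equation}\label{bound2}
|\Psi\phi_\pm|\le e^{\mp\re\vartheta+C\delta(t)|\la|},\qquad\la\in\HH,
\end{equation}
where $C$ is an absolute constant.
\end{proposition}
\begin{proof}
On the interval $|x-L^3|\le3L$, the curve $z_0$ is within $O(1/L)$ of a line. For large $L$, Proposition \ref{transport} therefore applies on $[s,t]$ for all $0<s<t$, with $x_0=L^3$ and $\ve L=\delta(t)+O(1/L)$.

Let $\Psi^s$ solve \eqref{lax} with $\Psi^s(s,0,\la)=I$. Fix $t_0$ and one large $L$, and take $w=0$. The proposition and \eqref{growth} bound $\Psi^s(t_0,0,\cdot)$ on each large circle, uniformly in $s<t_0$. By Montel's theorem these functions converge along a sequence $s\to0$. Along it, $\Psi^s$ converges locally uniformly to a solution $\Psi$ of \eqref{lax} with values in $\G$.

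Now fix $t$, $x$ and $\la\in\HH$. For large $L$, apply the proposition with $w=v$ to $\psi=\Psi^s\phi_+$. As $s\to0$ we have $\psi(s,\cdot)\to\psi_+$ locally uniformly, so \eqref{jost} gives $\limsup H(s)\le-L^3\re\la$. By \eqref{growth}, $\ln|\psi(t,y)|+y\re\la$ is nondecreasing in $y$. Hence
\[
H(t)\ge\ln|\psi(t,x)|+\big(x-L^3-v(t-s)\big)\re\la .
\]
Letting first $s\to0$ and then $L\to\infty$, we obtain \eqref{bound2} for $\phi_+$. For $\phi_-$ we argue in the same way with $x_0=-L^3$.
\end{proof}

The second application is local and concerns high frequencies. Let
\[
\mathcal C:=\{\zeta\in\HH:\ v(\zeta)=4,\ |\im\zeta|\le1\}.
\]
On this compact arc $\re\zeta\ge1$ and $|\zeta|\le3$.

\begin{proposition}\label{high}
Let $z$ be as in Theorem \ref{th2}. Let $t_n\to0^+$ and $\zeta_n\in\mathcal C$, and let $\psi_n\neq0$ solve \eqref{lax} with $\la=n\zeta_n$. Put
\[
u_n(s,x):=n^{-1}\ln\big|\psi_n\big(t_n+s/(4n^2),x\big)\big|,\qquad s\ge0 .
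\]
Then $u_n(s,x+s)-u_n(0,x)\to0$ whenever $[x,x+s]\subset U$.
\end{proposition}
\begin{proof}
Normalize $\psi_n$ so that $u_n(0,\cdot)$ vanishes at a fixed point. The functions $u_n$ are $3$-Lipschitz in $x$. Call $x_0$ \emph{good} if $z_0$ has a derivative of modulus one there. Almost every point is good. Given a good point, $\ve\in(0,1/2]$ and any sufficiently small $L$, Proposition \ref{transport} applies for all large $n$, as long as $s$ stays in a fixed bounded range.

With $w=0$ it gives $|u_n(s,x_0)-u_n(s',x_0)|\lesssim L+|s-s'|$. Good points are dense, $L$ is arbitrarily small, and the constant is absolute. By the Arzel\`a--Ascoli argument, every subsequence of $(u_n)$ therefore has a further subsequence converging locally uniformly to a Lipschitz function $u$.

With $w=v=4n^2$ the proposition gives, in the limit,
\[
\Big|\int\chi_L(y)\big(u(s+L,x_0+L+y)-u(s,x_0+y)\big)dy\Big|\lesssim\sqrt\ve\,L .
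\]
Suppose that $u$ is differentiable at $(s,x_0)$. Divide by $L$, and let first $L\to0$ and then $\ve\to0$. This shows that $u_s+u_x=0$ almost everywhere. As $u$ is Lipschitz, $u(s,x+s)=u(0,x)$, which proves the assertion.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $z_0|_{[x,y]}$ be tree-like, let $\ell:=y-x$, and take $s>0$ with $y+s\in U$. We claim that, with an absolute constant $c>0$,
\begin{equation}\label{short}
|z_0(y+s)-z_0(x+s)|\le(1-c)\ell .
\end{equation}
The main theorem of \cite{HL} states that a path of finite length in $\R^d$ is tree-like if and only if all its iterated integrals vanish. The Picard series thus gives $\Phi(y,x;\la)=I$ for all $\la$. For a fold this is immediate from the equation. Choose $t_n\to0$ so that $\|\Phi_{t_n}(y,x;\la)\|\le2$ for $|\la|\le3n$. Put $\tau_n:=t_n+s/(4n^2)$ and
\[
w_n(\zeta):=n^{-1}\ln\|\Phi_{\tau_n}(y+s,x+s;n\zeta)\| .
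\]
Let $\zeta_n$ maximize $w_n$ on $\mathcal C$, and let $\psi_n$ be a solution on which the corresponding operator norm is attained. By Proposition \ref{high},
\[
w_n(\zeta_n)=u_n(s,y+s)-u_n(s,x+s)=u_n(0,y)-u_n(0,x)+o(1)=o(1).
\]
The subharmonic function $w_n(\zeta)-\ell\re\zeta$ is nonpositive in $\HH$ by \eqref{growth}. For large $n$ it is at most $-\ell/2$ on $\mathcal C$. Hence it is at most $-\ell\varpi/2$, where $\varpi$ is the harmonic measure of $\mathcal C$ in $\HH\setminus\mathcal C$. By Hopf's lemma, $\varpi(\sigma)\ge2c\sigma$ for small $\sigma>0$. Letting $\sigma\to0$ and using \eqref{slope}, we obtain
\[
|z(\tau_n,y+s)-z(\tau_n,x+s)|\le(1-c)\ell .
\]
Now \eqref{short} follows as $n\to\infty$.

Suppose that $z_0$ has a tree-like arc $[x_1,x_2]$, with $h$ as in \eqref{tree}. Since $z_0$ has unit speed, $h$ is constant on no interval. For $0<b<\max h$, consider the component of $\{h>b\}$ containing a fixed maximum point. Its closure is tree-like, with the function $h-b$, and it shrinks to a point as $b\to\max h$. So $[x_1,x_2]$ contains arbitrarily short tree-like arcs $[x,y]$. Take a point $x_*>x_2$ in $U$ with $|z_0'(x_*)|=1$, and apply \eqref{short} to these arcs with $s=x_*-x$. We obtain $|z_0'(x_*)|\le1-c$, a contradiction.
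\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Theorem \ref{th2} excludes folds. If there is no fold, Propositions \ref{lower} and \ref{exist} provide a solution $z$, with a matrix $\Psi$ satisfying \eqref{bound}. The two rates follow from \eqref{rate} with $\Lambda^3=|\ln t|/t$ and $\Lambda^3=1/t$.

Let $\tilde z$ be another solution emanating from $z_0$, and let $\tilde\Psi$ be given by Proposition \ref{apriori}. Fix $x$ and put $G(t):=\tilde\Psi(t,x,\cdot)\Psi(t,x,\cdot)^{-1}\in\G$. By \eqref{cramer},
\begin{equation}\label{Gb}
|a|\|G(t)\|\le2e^{C\delta(t)|\la|},\qquad\la\in\HH,
\end{equation}
where $\delta$ refers to $\tilde z$. So $G(t)$ has finite exponential type by Proposition \ref{entire}.

For $0<s<t$ we have $G(t)=\tilde WG(s)W^{-1}$, where $W$ and $\tilde W$ propagate the second equation of \eqref{lax} from $s$ to $t$. On this compact time interval, as $\la\to\infty$,
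\[
V=-4\la^3\big(S+O(\la^{-1})\big),\qquad V^2=\big(16\la^6+\la^2(k_x^2+k^4/4)\big)I .
\]
Thus $V$ has eigenvalues $\pm4\la^3+O(\la^{-1})$. It is diagonalized by a matrix that is bounded together with its inverse and its time derivative. By Gronwall's inequality, $W$ and $\tilde W$ are bounded on the rays $\arg\la=\pm\pi/6$, where $\re\la^3=0$. Now \eqref{H} and \eqref{Gb} at time $s$ give
\[
\limsup_{\la\to\infty}|\la|^{-1}\ln\|G(t)\|\le C\delta(s)
\]
on these rays. Let $s\to0$. The two rays and their reflections in $i\R$ cut the plane into sectors of opening less than $\pi$. By the Phragm\'en--Lindel\"of principle $G(t)$ has exponential type zero, so $G(t)=I$. Then \eqref{lax} shows that $\tilde z-z$ is constant, and letting $t\to0$ gives $\tilde z=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If (a) holds, then \eqref{aspiral} gives \eqref{H} and shows that $\omega$ is bounded on $(0,\infty)$. So (b) follows from \eqref{rate} with $\Lambda=t^{-1/3}$. Clearly (b) implies (c), and (c) implies (a) by Theorem \ref{th2}. Uniqueness is contained in Theorem \ref{th3}.

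Let $\mu_+\ne\mu_-$. Then $z_0(\rho x)=\rho^{1-i\mu_+}z_0(x)$ for all $x$, and \eqref{dss} follows from uniqueness and the symmetries of \eqref{flow}. By \eqref{aspiral}, $a$ has positive zeros $\la_n\to\infty$. At $\la_n$ the vectors $\phi_\pm$ are proportional, so by \eqref{bound} the nonzero solution $\Psi\phi_+$ decays as $x\to\pm\infty$. By \eqref{peak}, $\sup_x|k(t,x)|\ge2\la_n$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
We use the basis \eqref{real} and put $\zeta_0:=e^{i\pi/6}$. The curve will have eigenvalues of bounded velocity at arbitrarily high frequencies.

\smallskip\noindent{\bf Step 1.} For $\la=\zeta_0$ and $0\le\theta\le\Theta:=\arctan p$, the maps $g_\theta$ of \eqref{half} are orientation preserving homeomorphisms of the circle $\R\cup\{\infty\}$. Lift them continuously to the universal cover, so that the lift of $g_0$ fixes $0$. Since $p>p_*$, we have $\sin\Theta>\tau$. So $g_\Theta$ has no fixed point, and the orbit of $0$ under its lift is unbounded. By the intermediate value theorem, $g_\theta^{n_0}(0)=\infty$ for some $n_0$ and some $\theta\in(0,\Theta]$.

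Consider the zigzag of $n_0$ segments of length $\pi$ with directions $e^{i\theta},e^{-i\theta},e^{i\theta},\dots$ At $\la=\zeta_0$ its transfer matrix $\Phi$ sends $m=0$ to $\pm g_\theta^{n_0}(0)=\infty$. So the entire function $f(\la):=e^{-n_0\pi\la}\Phi_{11}(\la)$ vanishes at $\zeta_0$, say to order $d$. Moreover $f(0)=1$, and $f\to\cos^2(\theta/2)\cos^{n_0-1}\theta>0$ as $\re\la\to\infty$.

\smallskip\noindent{\bf Step 2.} Fix a small $r>0$. Let $z_0'=1$, except that on $[1/j,1/j+n_0\pi r^j]$, $j\ge1$, the curve $z_0$ is the zigzag scaled by $r^j$. This is a graph with Lipschitz constant at most $p$, and the $j$th gap between zigzags has length $\gtrsim j^{-2}$.

The coefficient $a$ is the $(1,1)$ entry of $e^{-2\la}\Phi(2,0;\la)$. For $\la\in\HH$ the matrices $e^{-\la(y-x)}\Phi(y,x)$, $x<y$, are contractions, and on a gap of length $\ell$ this matrix is $\operatorname{diag}(1,e^{-2\la\ell})$. By Duhamel's formula, changing the tangent on a set of measure $\ve$ changes them by at most $2\ve|\la|$. Straighten the zigzags with $j>(2d+3)n$, and replace the matrices of the remaining gaps by $\operatorname{diag}(1,0)$. This gives
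\[
a(r^{-n}\zeta)=\prod_{j=1}^{(2d+3)n}f(r^{j-n}\zeta)+O(r^{(2d+2)n}),\qquad|\zeta-\zeta_0|\le\tfrac12 .
\]
If $r$ is small, each factor with $j<n$ has modulus at least $r$, and the product over $j>n$ has modulus at least $1/2$. Let $D_n$ be the disc $|\la-r^{-n}\zeta_0|\le r^n$. For large $n$ we get $|a|\gtrsim r^{(2d+1)n}$ on $\partial D_n$, and Rouch\'e's theorem gives a zero $\la_n\in D_n$ of $a$. Since $v(\zeta_0)=0$, the velocity $v$ is bounded on $\bigcup_nD_n$.

\smallskip\noindent{\bf Step 3.} Suppose that a smooth solution emanates from $z_0$. Fix $t>0$ and take $\Psi$ from Proposition \ref{apriori}. The constants below do not depend on $n$. By \eqref{bound2} and \eqref{cramer} with $\Psi_2=I$, we have $\|\Psi(t,0,\la)\|\le e^{C|\la_n|}$ on $\partial D_n$, and hence at $\la_n$. At $\la_n$ the vectors $\phi_\pm$ are proportional, with norms in $[e^{-C|\la_n|},1]$. Thus $\psi(x):=\Psi(t,x,\la_n)\phi_+$ satisfies
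\[
|\psi(0)|\ge e^{-C|\la_n|},\qquad|\psi(x)|\le e^{C|\la_n|-|x|\re\la_n}.
\]
It follows that $|\psi|$ attains its maximum in a compact interval independent of $n$. By \eqref{peak}, the supremum of $|k(t,\cdot)|$ over this interval is at least $2\re\la_n$ for all large $n$. This contradicts smoothness.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} H. Boedihardjo, X. Geng, \emph{$SL_2(\R)$-developments and signature asymptotics for planar paths with bounded variation}, Rev. Mat. Iberoam. 39 (2023).
\bibitem{Bos} U. Boscain, \emph{Stability of planar switched systems: the linear single input case}, SIAM J. Control Optim. 41 (2002).
\bibitem{CC1} S. Correia, R. C\^ote, \emph{Perturbation at blow-up time of self-similar solutions for the modified Korteweg--de Vries equation}, arXiv:2201.03240.
\bibitem{CC2} S. Correia, R. C\^ote, \emph{Sharp blow-up stability for self-similar solutions of the modified Korteweg--de Vries equation}, arXiv:2402.16423.
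\bibitem{CCV} S. Correia, R. C\^ote, L. Vega, \emph{Self-similar dynamics for the modified Korteweg--de Vries equation}, arXiv:1904.04524.
\bibitem{DK} K. Dunst, P. Kokocki, \emph{Double spiral singularities for a flow of regular planar curves}, arXiv:2108.12220.
\bibitem{GS} M. Goldstein, W. Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. 154 (2001).
\bibitem{GP} R. E. Goldstein, D. M. Petrich, \emph{Solitons, Euler's equation, and vortex patch dynamics}, Phys. Rev. Lett. 69 (1992), 555--558.
\bibitem{HL} B. Hambly, T. Lyons, \emph{Uniqueness for the signature of a path of bounded variation and the reduced path group}, Ann. of Math. 171 (2010); arXiv:math/0507536.
\bibitem{Hoz} F. de la Hoz, \emph{Numerical study of a flow of regular planar curves that develop singularities at finite time}, arXiv:0812.1153.
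\bibitem{JS} R. L. Jerrard, D. Smets, \emph{On the motion of a curve by its binormal curvature}, J. Eur. Math. Soc. 17 (2015); arXiv:1109.5483.
\bibitem{MM} K. T.-R. McLaughlin, P. D. Miller, \emph{The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights}, Int. Math. Res. Pap. (2006).
\bibitem{PV} G. Perelman, L. Vega, \emph{Self-similar planar curves related to modified Korteweg--de Vries equation}, J. Differential Equations 235 (2007), 56--73.
\bibitem{Sym} A. Sym, \emph{Soliton surfaces and their applications}, Lecture Notes in Phys. 239, Springer, 1985.
\bibitem{ZT} V. E. Zakharov, L. A. Takhtadzhyan, \emph{Equivalence of the nonlinear Schr\"odinger equation and the equation of a Heisenberg ferromagnet}, Theoret. and Math. Phys. 38 (1979).
\bibitem{Zhou} X. Zhou, \emph{The Riemann--Hilbert problem and inverse scattering}, SIAM J. Math. Anal. 20 (1989), 966--986.
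\end{thebibliography}

\end{document}
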